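\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\title[Picard number one and small Seshadri constants]{Surfaces of Picard number one with arbitrarily small Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Seshadri constants, Picard number, product-quotient surfaces}
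\subjclass[2020]{14C20, 14C22, 14J29}

\begin{document}

\begin{abstract}
We show that every positive rational number is a Seshadri constant of the ample generator on a simply connected surface with Picard group $\ZZ$. Hence Seshadri constants on surfaces of Picard number one have no positive lower bound, whereas $1/2$ had been proposed as one. We also determine the optimal lower bound in terms of $K^2$, and give examples in every higher dimension.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\CC$. Let $L$ be an ample line bundle on a smooth projective variety $X$. Following Demailly (\cite{De92}), the \textit{Seshadri constant} of $L$ at a point $p$ is
\[
\eps(L,p):=\inf_{C\ni p}\frac{L\cdot C}{\mult_pC}\,,
\]
where $C$ runs over the integral curves through $p$. We write $\eps(X)$ for the infimum of these numbers over all ample $L$ and all $p$.

On a surface, Ein and Lazarsfeld (\cite{EL93}) proved that $\eps(L,p)\geq1$ outside a countable set of points. At special points there is no universal bound: Miranda constructed surfaces with $\eps(X)$ arbitrarily small (see \cite{EL93} and \cite[Section 5.2]{La04}). His surfaces are fibred over $\PP^1$, and the small value is computed by a fibre with a point of high multiplicity. Viehweg obtained examples of higher dimension by taking products. All these varieties have large Picard number.

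Surfaces with Picard number $\rho=1$ admit no fibration over a curve, and better estimates are known for them. At a very general point, Steffens (\cite{St98}) showed that $\eps(L,p)\geq\lfloor\sqrt{L^2}\rfloor$ for the ample generator $L$. Arbitrary points were studied by Szemberg (\cite{Sz08}), after Bauer (\cite{Ba99}) had given a bound for all surfaces in terms of the canonical slope. Szemberg showed that a surface with $\rho=1$ has $\eps(X)\geq1$ unless it is of general type, and in that case he gave a lower bound depending on $K_X^2$.

To our knowledge, the smallest value found so far with $\rho=1$ is $1/2$, on a very general surface of degree $10$ in $\PP(1,1,2,5)$. This led to the following question, recorded in \cite[Section 6.1]{Primer}: is there a constant $\eps_0>0$ such that $\eps(X)\geq\eps_0$ for all surfaces with $\rho=1$, and can one take $\eps_0=1/2$?

We answer both parts in the negative, and we find all the values below $1$ which occur.

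\begin{thm}[Theorem \ref{MainThm}]
Let $r$ be a positive rational number.
\begin{enumerate}
\item There is a simply connected smooth projective surface $Y$, with $K_Y$ ample and $\Pic(Y)=\ZZ L$ for an ample $L$, such that $\eps(L,p)=r$ at some point $p$.
\item If $r\leq1$, then $Y$ can be chosen with $\eps(Y)=r$. Conversely, if a surface $Y$ with $\rho=1$ has $\eps(Y)\leq 1$, then $\eps(Y)$ is a positive rational number.
\item If $r\leq 1$, statement \textup{(1)} holds in every dimension $n\geq2$.
\end{enumerate}
\end{thm}

A lower bound must therefore depend on the surface. The simplest of our examples give the best possible one in terms of $K^2$.

\begin{thm}[Theorem \ref{SharpThm}]
Let $k\geq1$, and let $m$ be the largest integer with $m^2-m-3\leq\sqrt k$. The minimum of $\eps(X)$ over all smooth projective surfaces with $\rho(X)=1$ and $K_X^2\leq k$ is exactly $1/m$.
\end{thm}

Here the inequality follows from the adjunction argument of \cite{Ba99}. What is new is that it is attained with $\rho=1$ for every $k$.

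The basic examples are the weighted hypersurfaces $y^a+x^b=c(t_0,t_1)$, with $a$ and $b$ coprime. As in Miranda's construction, the curve computing the Seshadri constant is a very singular member of a pencil, but now the pencil has a base point. The main issue is the Picard number. Our surfaces are special in their linear systems, so the Noether--Lefschetz theorems for general weighted surfaces (see \cite{Co89}) do not apply.

Instead we use that they are \textit{product-quotient} surfaces. An open part of each is the quotient of a product of two curves by a free diagonal action of a cyclic group, as in the description of Fermat varieties by Shioda and Katsura (\cite{SK79}). This reduces the problem to a statement about two Jacobians, which we prove by the infinitesimal method of \cite{CGGH83}. The remaining rational values are obtained on finite covers, using a theorem of Ravindra and Srinivas (\cite{RS09}).

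Section \ref{construction} introduces the varieties, Section \ref{picard} computes their Picard groups, and Section \ref{seshadri} contains the proofs of the two theorems.

\section{The construction}\label{construction}

Fix an integer $n\geq2$ and coprime integers $2\leq a<b$ with $(a,b)\neq(2,3)$. Put $N:=ab$, so that $N\geq10$. Let $c(t)=c(t_0,\dots,t_{n-1})$ be a form of degree $N$ defining a smooth hypersurface of $\PP^{n-1}$. For $n=2$ this means that $c$ has $N$ distinct roots. We define
\begin{equation}\label{DefX}
X:=\{\,y^a+x^b=c(t)\,\}\subset\PP(1,\dots,1,a,b)\,,
\end{equation}
where the $t_i$ have weight $1$, $x$ has weight $a$ and $y$ has weight $b$.

\begin{lemma}\label{basic}
The variety $X$ is smooth and simply connected, of dimension $n$. The sheaf $L:=\OO_X(1)$ is an ample line bundle, and
\[
L^n=1\,,\qquad K_X=(N-a-b-n)L\,.
\]
If $n\geq3$, then $H^2(X,\ZZ)=\ZZ\, c_1(L)$.
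\end{lemma}

\begin{proof}
Let $V\subset\CC^{n+2}$ be the affine hypersurface with the equation in \eqref{DefX}. Its only singular point is the origin. Since $a$ and $b$ are coprime, a point with non-trivial stabilizer in $\CC^*$ has $t=0$ and $xy=0$. On $V$ this forces $x=y=0$.

Hence $\CC^*$ acts freely on $V\setminus\{0\}$, the quotient $X$ is smooth, and $L$ is an ample line bundle. The Poincar\'e residue is a nowhere vanishing top form on $V\setminus\{0\}$ of weight $n+a+b-N$, which gives the formula for $K_X$.

The equations $t_0=\dots=t_{n-1}=0$ cut out on $V\setminus\{0\}$ the reduced curve $y^a+x^b=0$ with the origin removed. This curve is a single $\CC^*$-orbit. So the $n$ divisors $\{t_i=0\}\in|L|$ meet transversally in one point $o$, and $L^n=1$.

By \cite[Theorem 5.2]{Mi68} the link of $V$ is $(n-1)$-connected. It is a circle bundle over $X$ with Euler class $\pm c_1(L)$. The homotopy sequence shows that $X$ is simply connected, and for $n\geq3$ the Gysin sequence gives the last claim.
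\end{proof}

For $\tau\in\CC^n\setminus\{0\}$, let $C_\tau\subset X$ be the curve cut out by $n-1$ independent linear forms in $t$ which vanish at $\tau$. It depends only on $[\tau]\in\PP^{n-1}$.

\begin{lemma}\label{curves}
The curves $C_\tau$ are integral, they cover $X$, and $L\cdot C_\tau=1$. If $c(\tau)\neq0$, then $C_\tau$ is smooth. If $c(\tau)=0$, its only singular point is $p_\tau:=(\tau:0:0)$, and
\[
\mult_{p_\tau}C_\tau=a\,.
\]
\end{lemma}

\begin{proof}
The curve $C_\tau$ is a complete intersection of $n-1$ members of $|L|$, so $L\cdot C_\tau=1$. As $L$ is ample, $C_\tau$ is integral. It passes through $o$ and is smooth there, by the transversality noted above. Every other point $(\tau:x:y)$ of $X$ lies on the corresponding $C_\tau$. Finally, $C_\tau\setminus\{o\}$ is the affine plane curve $y^a+x^b=c(\tau)$, and $a<b$.
\end{proof}

We shall also need some finite covers of $X$. Choose a very ample multiple $H$ of $L$ which embeds $X$ as a projectively normal variety. Let $Z$ be the projective cone over $X$ in this embedding, with vertex $v$. Then $Z$ is normal, and the projection $Z\setminus\{v\}\to X$ identifies $Z\setminus\{v\}$ with the total space of $H$.

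For an integer $e\geq4$ we take a general member
\begin{equation}\label{DefY}
Y\in|\OO_Z(e)|\,.
\end{equation}
It misses $v$, so the projection restricts to a finite map $\pi\colon Y\to X$ of degree $e$. We put $L_Y:=\pi^*L$.

\begin{lemma}\label{cover}
The variety $Y$ is smooth and simply connected, with
\[
L_Y^n=e\,,\qquad K_Y=\pi^*\bigl(K_X+(e-1)H\bigr)\,.
\]
If $n\geq3$, then $\Pic(Y)=\ZZ L_Y$.

Moreover, fix finitely many zeros $\tau$ of $c$. For general $Y$ the map $\pi$ is \'etale over each of the points $p_\tau$, and each curve $\pi^{-1}(C_\tau)$ is integral.
\end{lemma}

\begin{proof}
Smoothness follows from Bertini's theorem. The canonical bundle of $Z\setminus\{v\}$ is the pull-back of $K_X-H$, so adjunction gives $K_Y$.

By the Lefschetz theorem for smooth quasi-projective varieties (\cite[Part II, Section 1.2]{GM88}), the map $\pi_i(Y)\to\pi_i(Z\setminus\{v\})=\pi_i(X)$ is bijective for $i<n$ and surjective for $i=n$. Thus $Y$ is simply connected. For $n\geq3$ we also get $H^2(Y,\ZZ)=\ZZ\,c_1(L_Y)$ from Lemma \ref{basic}, whence $\Pic(Y)=\ZZ L_Y$.

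A general $Y$ meets the line of $Z$ over $p_\tau$ transversally, so $\pi$ is \'etale over $p_\tau$. The curve $\pi^{-1}(C_\tau)$ is a general hypersurface section of the cone over $C_\tau$, hence it is integral by Bertini's theorem.
\end{proof}

\section{The Picard group}\label{picard}

Throughout this section $n=2$. We consider the smooth affine curves
\[
D^\circ:=\{c(t_0,t_1)=1\}\,,\qquad F^\circ:=\{y^a+x^b=1\}\,,
\]
and their smooth compactifications $D$ and $F$. Thus $D=D_c$ is the plane curve $w^N=c(t_0,t_1)$, while $F$ does not depend on $c$.

The group $G$ of $N$-th roots of unity acts faithfully on both curves by
\[
\zeta\cdot(t_0,t_1)=(\zeta t_0,\zeta t_1)\,,\qquad
\zeta\cdot(x,y)=(\zeta^ax,\zeta^by)\,.
\]
The maps $(t_0:t_1)\colon D\to\PP^1$ and $x^b\colon F\to\PP^1$ are $G$-invariant and have degree $N$, so they are the quotient maps.

Let $U:=X\setminus\{c=0\}$. A $\CC^*$-orbit in $V$ on which $c\neq0$ meets $V\cap\{c=1\}=D^\circ\times F^\circ$ in exactly one $G$-orbit. Therefore
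\begin{equation}\label{quotient}
U=(D^\circ\times F^\circ)/G\,,
\end{equation}
where $G$ acts diagonally and freely.

\begin{lemma}\label{nohom}
For very general $c$ the Jacobians satisfy $\Hom(J(D),J(F))=0$.
\end{lemma}

\begin{proof}
Let $B$ be a small open ball in the space of binary forms of degree $N$ with distinct roots. We identify all the groups $H^1(D_c,\QQ)$, $c\in B$, with one $G$-module $W$.

For a non-zero $\QQ$-linear map $\phi\colon H^1(F,\QQ)\to W$, let $B_\phi\subset B$ be the set of those $c$ for which
\[
\phi\bigl(H^{1,0}(F)\bigr)\subset H^{1,0}(D_c)\,.
\]
It is a closed analytic subset of $B$. If $\Hom(J(D_c),J(F))\neq0$, then $c$ lies in some $B_\phi$. There are only countably many $\phi$, so it suffices to prove that $B_\phi\neq B$.

Suppose that $B_\phi=B$, and fix $c\in B$ and $\omega\in H^{1,0}(F)$. The constant class $\phi(\omega)$ has type $(1,0)$ on all of $B$. Hence it is annihilated by the derivative of the period map at $c$ in every direction $g\in\CC[t_0,t_1]_N$.

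The Jacobian ring of the plane curve $D_c$ is
\[
R=S\otimes\CC[w]/(w^{N-1})\,,\qquad
S:=\CC[t_0,t_1]\Big/\Bigl(\frac{\partial c}{\partial t_0},\frac{\partial c}{\partial t_1}\Bigr)\,.
\]
By Griffiths' theorem (see \cite[Section 6.1]{Vo03}), residues give isomorphisms $H^{1,0}(D_c)\cong R_{N-3}$ and $H^{0,1}(D_c)\cong R_{2N-3}$. Under them the derivative in the direction $g$ is multiplication by $g$, up to a non-zero constant. Write
\[
\phi(\omega)=\sum_{j=1}^{N-2}w^{j-1}f_j\,,\qquad f_j\in S_{N-2-j}\,.
\]
Then $f_j\cdot S_N=0$ for every $j$.

The ring $S$ is an Artinian complete intersection with socle in degree $2N-4$. By Macaulay's theorem the pairing
\[
S_{N-2-j}\times S_{N-2+j}\longrightarrow S_{2N-4}
\]
is perfect. For $j\geq2$ we have $S_{N-2+j}=S_N\cdot S_{j-2}$, and so $f_j=0$.

For $j\in\ZZ/N$, let $W_j\subset W\otimes\CC$ be the subspace on which $\zeta^*$ acts as $\zeta^{-j}$ for all $\zeta\in G$. The action on $D_c$ is $(t_0:t_1:w)\mapsto(t_0:t_1:\zeta^{-1}w)$, so the residue attached to $w^{j-1}f_j$ lies in $W_j$. We have thus shown that $\phi(H^{1,0}(F))\subset W_1$. Taking complex conjugates, we get
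\[
\phi\bigl(H^1(F,\CC)\bigr)\subset W_1\oplus W_{-1}\,.
\]

Now take a non-zero rational vector $u$ in the image of $\phi$, and write $u=\sum_ju_j$ with $u_j\in W_j$. Then $u=u_1+u_{-1}$ and $u_{-1}=\overline{u_1}$, so $u_1\neq0$. The Galois group of the $N$-th cyclotomic field fixes $u$ and permutes transitively the components $u_j$ with $j\in(\ZZ/N)^*$. All of these are therefore non-zero, and $(\ZZ/N)^*=\{\pm1\}$. This is impossible for $N\geq10$.
\end{proof}

\begin{proposition}\label{PicX}
For very general $c$ we have $\Pic(X)=\ZZ L$.
\end{proposition}

\begin{proof}
By Lemma \ref{nohom}, $\Pic(D\times F)=\Pic(D)\oplus\Pic(F)$. This group surjects $G$-equivariantly onto $\Pic(D^\circ\times F^\circ)$. We tensor with $\QQ$ and take $G$-invariants. By \eqref{quotient} we obtain a surjection
\[
\Pic(D/G)_\QQ\oplus\Pic(F/G)_\QQ\longrightarrow\Pic(U)_\QQ\,.
\]
Both quotient curves are $\PP^1$, so each summand is generated by the class of an arbitrary point. We choose a root of $c$ on $D/G$ and the point $x^b=\infty$ on $F/G$. These points lie outside the images of $D^\circ$ and $F^\circ$, so their classes map to zero. Hence $\Pic(U)_\QQ=0$.

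It follows that $\Pic(X)_\QQ$ is generated by the components of $X\setminus U$. These are the $N$ curves $C_\tau$ with $c(\tau)=0$, and they all belong to $|L|$. Thus $\rho(X)=1$. As $X$ is simply connected, $\Pic(X)$ embeds in the torsion-free group $H^2(X,\ZZ)$, so $\Pic(X)\cong\ZZ$. Since $L^2=1$, the class $L$ is a generator.
\end{proof}

For the covers we use the following case of the main theorem of Ravindra and Srinivas.

\begin{theorem}[\cite{RS09}]\label{RS}
Let $T$ be a normal complex projective threefold with dualizing sheaf $\omega_T$. Let $M$ be a very ample line bundle such that $\omega_T\otimes M$ is globally generated. Then, for a very general $Y\in|M|$, the restriction $\Cl(T)\to\Cl(Y)$ is an isomorphism.
\end{theorem}

\begin{proposition}\label{PicY}
Assume that $\Pic(X)=\ZZ L$, and let $e\geq4$. A very general surface $Y$ as in \eqref{DefY} has $\Pic(Y)=\ZZ L_Y$.
\end{proposition}

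\begin{proof}
We have $\Cl(Z)=\Pic(Z\setminus\{v\})=\Pic(X)$. By Theorem \ref{RS} it is enough to check that $\omega_Z(e)$ is globally generated.

The sheaf $\omega_Z$ is reflexive, so its twisted sections can be computed on $Z\setminus\{v\}$. If $z$ denotes the additional coordinate of the cone, we get
\begin{equation}\label{module}
H^0(Z,\omega_Z(k))=\bigoplus_{i\geq0}H^0\bigl(X,K_X+(k-1-i)H\bigr)\,z^i\,.
\end{equation}
By Kodaira vanishing, $K_X+3H$ is $0$-regular with respect to $H$. By Mumford's theorem (see \cite[Section 1.8]{La04}) the multiplication
\[
H^0(H)\otimes H^0(K_X+jH)\longrightarrow H^0(K_X+(j+1)H)
\]
is then surjective for $j\geq3$. So the graded module with pieces \eqref{module} is generated in degrees $k\leq4$ over the homogeneous coordinate ring of $Z$. Hence $\omega_Z(e)$ is globally generated for $e\geq4$.
\end{proof}

\begin{remark}
The condition $e\geq4$ does not depend on $a$ and $b$. This is what allows us to prescribe the ratio $e/a$ in the next section.
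\end{remark}

\section{The Seshadri constants}\label{seshadri}

We use the following standard inequality repeatedly. If $E$ is an effective divisor on a smooth projective variety and $\Gamma$ is an integral curve not contained in $E$, then
\begin{equation}\label{bezout}
E\cdot\Gamma\geq\mult_pE\cdot\mult_p\Gamma
\end{equation}
for every point $p$.

\begin{proposition}\label{SeshX}
Let $X$ be as in \eqref{DefX}, with $n\geq2$. Then $\eps(L,p)=1/a$ at the points of the codimension two subvariety $\{x=y=0\}$, and $\eps(L,p)=1$ at all other points.
\end{proposition}

\begin{proof}
Choose a curve $C_\tau$ through $p$. Any other integral curve $\Gamma$ through $p$ is not contained in at least one of the $n-1$ members of $|L|$ which cut out $C_\tau$. Hence $L\cdot\Gamma\geq\mult_p\Gamma$ by \eqref{bezout}. Since $L\cdot C_\tau=1$, it follows that $\eps(L,p)=1/\mult_pC_\tau$. We conclude by Lemma \ref{curves}.
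\end{proof}

Propositions \ref{PicX} and \ref{SeshX} already answer the question of the Introduction. We turn to the covers.

\begin{proposition}\label{SeshY}
Fix a zero $\tau$ of $c$. Let $Y$ be general as in \eqref{DefY}, and let $p\in\pi^{-1}(p_\tau)$.
\begin{enumerate}
\item If $e\leq a$, then $\eps(L_Y,p)=e/a$.
\item If $n=2$ and $e\leq a^2$, then $\eps(L_Y,p)=e/a$.
\item If $n=2$ and $e\leq a$, then $\eps(L_Y,q)\geq e/a$ for every $q\in Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{curves} and \ref{cover}, the curve $C:=\pi^{-1}(C_\tau)$ is integral, with $L_Y\cdot C=e$ and $\mult_pC=a$. It is cut out by $n-1$ members of $|L_Y|$. Let $\Gamma\neq C$ be an integral curve through $p$.

(1) As in the previous proof, $L_Y\cdot\Gamma/\mult_p\Gamma\geq1\geq e/a$.

(2) Now $C$ itself belongs to $|L_Y|$, and \eqref{bezout} gives $L_Y\cdot\Gamma/\mult_p\Gamma\geq a\geq e/a$.

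(3) Since $c$ has finitely many roots, we may assume that $\pi$ is \'etale over all the points $p_\sigma$ with $c(\sigma)=0$. Choose a curve $C_\sigma$ through $\pi(q)$, and let $\Gamma$ be any integral curve through $q$.

If $\Gamma$ is not contained in $\pi^*C_\sigma\in|L_Y|$, then $L_Y\cdot\Gamma\geq\mult_q\Gamma$ by \eqref{bezout}. Otherwise $\Gamma$ maps onto $C_\sigma$, with degree $L_Y\cdot\Gamma$, and there are two cases.

If $C_\sigma$ is smooth at $\pi(q)$, then $\mult_q\Gamma$ is at most the length of the fibre of $\Gamma\to C_\sigma$ over $\pi(q)$. So again $L_Y\cdot\Gamma\geq\mult_q\Gamma$.

If $C_\sigma$ is singular at $\pi(q)$, then $c(\sigma)=0$ and $\pi(q)=p_\sigma$. By Lemma \ref{cover} we have $\Gamma=\pi^{-1}(C_\sigma)$, and the ratio is $e/a$.
\end{proof}

The next lemma is the adjunction argument of \cite{Ba99}, in the form we need.

\begin{lemma}\label{lower}
Let $T$ be a smooth projective surface with $\rho(T)=1$. Let $M$ be an ample generator of its divisors modulo numerical equivalence, and write $K_T\equiv sM$.
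\begin{enumerate}
\item If $m\geq1$ is an integer and $s<m^2+m-3$, then $\eps(T)\geq1/m$.
\item If $\eps(T)<1$, then $\eps(T)$ is a positive rational number.
\end{enumerate}
\end{lemma}

\begin{proof}
Every ample class is a positive integral multiple of $M$, so $\eps(T)=\inf_p\eps(M,p)$. Let $C$ be an integral curve of degree $\delta:=M\cdot C$ with a point of multiplicity $\mu$. Then $C^2=\delta^2/M^2\leq\delta^2$, and the genus formula gives
\begin{equation}\label{adj}
\mu(\mu-1)\leq 2p_a(C)=C^2+K_T\cdot C+2\leq\delta^2+s\delta+2\,.
\end{equation}

(1) Suppose that $\delta/\mu<1/m$. Then $\mu\geq m\delta+1$, and \eqref{adj} yields $m^2\delta^2+m\delta\leq\delta^2+s\delta+2$. Therefore
\[
s\geq(m^2-1)\delta+m-\frac2\delta\geq m^2+m-3\,,
\]
contrary to the assumption.

(2) Choose $\theta$ with $\eps(T)<\theta<1$. If $\delta/\mu\leq\theta$, then \eqref{adj} gives $\mu(\mu-1)\leq\theta^2\mu^2+|s|\mu+2$, which bounds $\mu$. So only finitely many ratios $\delta/\mu\leq\theta$ occur, and $\eps(T)$ is the smallest of them.
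\end{proof}

\begin{theorem}\label{SharpThm}
Let $k\geq1$, and let $m$ be the largest integer with $m^2-m-3\leq\sqrt k$. The minimum of $\eps(T)$ over all smooth projective surfaces $T$ with $\rho(T)=1$ and $K_T^2\leq k$ is exactly $1/m$.
\end{theorem}

\begin{proof}
Note that $m\geq2$. In the notation of Lemma \ref{lower} we have $s^2\leq K_T^2\leq k$. The maximality of $m$ gives
\[
s\leq\sqrt k<(m+1)^2-(m+1)-3=m^2+m-3\,,
\]
so $\eps(T)\geq1/m$.

For the equality, let $X$ be the surface \eqref{DefX} with $c$ very general. Take $(a,b)=(2,5)$ if $m=2$, and $(a,b)=(m,m+1)$ if $m\geq3$. By Lemma \ref{basic}, $K_X^2$ equals $1$ in the first case and $(m^2-m-3)^2$ in the second, so $K_X^2\leq k$. By Propositions \ref{PicX} and \ref{SeshX} we have $\rho(X)=1$ and $\eps(X)=1/m$.
\end{proof}

\begin{remark}
For surfaces of general type with $\rho=1$, the bound of \cite{Sz08} is stated as $\eps(T)\geq1/(1+\sqrt[4]{K_T^2})$. Lemma \ref{lower} recovers this inequality whenever $K_T^2\neq9$. The value $K_T^2=9$ is a true exception: for very general $c$ the surface
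\[
\{y^3+x^4=c(t_0,t_1)\}\subset\PP(1,1,3,4)
\]
has $\rho=1$, $K^2=9$ and $\eps=1/3<1/(1+\sqrt3)$.
\end{remark}

We can now prove the main result.

\begin{theorem}\label{MainThm}
Let $r$ be a positive rational number.
\begin{enumerate}
\item There is a simply connected smooth projective surface $Y$, with $K_Y$ ample and $\Pic(Y)=\ZZ L_Y$ for an ample $L_Y$, such that $\eps(L_Y,p)=r$ at some point $p$.
\item If $r\leq1$, then $Y$ can be chosen with $\eps(Y)=r$. Conversely, if a surface $Y$ with $\rho=1$ has $\eps(Y)\leq 1$, then $\eps(Y)$ is a positive rational number.
\item If $r\leq 1$, statement \textup{(1)} holds in every dimension $n\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $r=e/a$. After multiplying $e$ and $a$ by a common large integer, we may assume that
\[
4\leq e\leq a^2\,,\qquad a\geq3\,,\qquad a^2-a-1>n\,.
\]
Put $b:=a+1$. Let $X$ be as in \eqref{DefX} with $c$ very general, and let $Y$ be very general as in \eqref{DefY}.

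By Lemma \ref{basic}, $K_X=(a^2-a-1-n)L$ is ample. By Lemma \ref{cover}, $Y$ is smooth and simply connected, and $K_Y$ is ample. The equality $\Pic(Y)=\ZZ L_Y$ follows from Propositions \ref{PicX} and \ref{PicY} if $n=2$, and from Lemma \ref{cover} if $n\geq3$.

Statement (1) now follows from Proposition \ref{SeshY}(2), and statement (3) from Proposition \ref{SeshY}(1). The first half of (2) follows from (1) and Proposition \ref{SeshY}(3), and the second half from Lemma \ref{lower}(2).
\end{proof}

\begin{thebibliography}{CGGH83}

\bibitem[Ba99]{Ba99}
Th.~Bauer, \emph{Seshadri constants on algebraic surfaces}, Math. Ann. \textbf{313} (1999), 547--583.

\bibitem[BDH$^+$09]{Primer}
Th.~Bauer, S.~Di Rocco, B.~Harbourne, M.~Kapustka, A.~Knutsen, W.~Syzdek and T.~Szemberg, \emph{A primer on Seshadri constants}, Contemp. Math. \textbf{496} (2009), 33--70.

\bibitem[CGGH83]{CGGH83}
J.~Carlson, M.~Green, P.~Griffiths and J.~Harris, \emph{Infinitesimal variations of Hodge structure (I)}, Compositio Math. \textbf{50} (1983), 109--205.

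\bibitem[Co89]{Co89}
D.~A.~Cox, \emph{Picard numbers of surfaces in $3$-dimensional weighted projective spaces}, Math. Z. \textbf{201} (1989), 183--189.

\bibitem[De92]{De92}
J.-P.~Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. \textbf{1507}, Springer, 1992, 87--104.

\bibitem[EL93]{EL93}
L.~Ein and R.~Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem[GM88]{GM88}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[La04]{La04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mi68]{Mi68}
J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies \textbf{61}, Princeton University Press, 1968.

\bibitem[RS09]{RS09}
G.~V.~Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

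\bibitem[SK79]{SK79}
T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97--115.

\bibitem[St98]{St98}
A.~Steffens, \emph{Remarks on Seshadri constants}, Math. Z. \textbf{227} (1998), 505--510.

\bibitem[Sz08]{Sz08}
T.~Szemberg, \emph{An effective and sharp lower bound on Seshadri constants on surfaces with Picard number $1$}, J. Algebra \textbf{319} (2008).

\bibitem[Vo03]{Vo03}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
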